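# Irreducibility of the spectrum of the $\mathfrak{gl}_N$ Gaudin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The joint eigenvalues of the twisted $\mathfrak{gl}_N$ Gaudin algebra on a weight space form a finite cover of the space of parameters. Its monodromy over real parameters is described by crystals. We prove that over the complex numbers this cover is irreducible for every weight in the interior of the weight polytope other than its center. The highest weights and the number of tensor factors are arbitrary, and the center has to be excluded. As an application, we obtain an analogue in every dimension of the irreducibility theorem of Liu and Osserman for pencils on the projective line.

## 1. Introduction

Let $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^n)$ be a tuple of dominant integral weights of $\mathfrak{gl}_N$, and let $V_{\boldsymbol\lambda}$ be the tensor product of the corresponding irreducible modules. A bold letter always denotes such a tuple, and the same light letter denotes its *total*, $\lambda=\sum_a\lambda^a$. For distinct points $z_1,\dots,z_n\in\mathbb C$ and a twist $\chi\in\mathbb C^N$, consider the differential operator

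$$
D=\operatorname{cdet}\Big(\delta_{ij}(\partial_u-\chi_i)-\sum_{a=1}^n\frac{E_{ij}^{(a)}}{u-z_a}\Big),
$$

where $\operatorname{cdet}M=\sum_\sigma\operatorname{sgn}(\sigma)M_{\sigma(1)1}\cdots M_{\sigma(N)N}$. Its coefficients commute and generate the *Gaudin algebra*. For $n=1$ this is the shift of argument algebra.

For a weight $\mu$ of $V_{\boldsymbol\lambda}$, we denote by $\Sigma(\boldsymbol\lambda,\mu)$ the variety of triples consisting of $z$, $\chi$ and a joint eigenvalue of these coefficients on $V_{\boldsymbol\lambda}[\mu]$. We call it the *spectrum*. It is finite over the space of parameters, and its irreducible components are the orbits of the Galois group of the Bethe eigenlines. In this paper, we ask when this group is transitive.

The real part of the monodromy is well understood. Rybnikov [R2] obtained an action of the cactus group inside the Galois group, and Halacheva, Kamnitzer, Rybnikov and Weekes [HKRW] identified it with an action on crystals. This part is usually far from transitive. For $N=n=2$, it only reverses the order of the eigenvalues.

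Irreducibility results are known in special cases through linear series. Eisenbud and Harris [EH] treated linear series with Brill–Noether number zero, and Hu [Hu] treated twice-marked curves. The closest result to ours is that of Liu and Osserman [LO]: pencils on $\mathbb P^1$ with prescribed ramification at moving points form an irreducible family. By the dualities of Mukhin, Tarasov and Varchenko [MTV3, MTV4], this is the case where $n=1$ and $\lambda$ has two rows.

We argue by induction through the boundary, as in [EH, LO] and in the work of Lee and Wong [LW] on strata of differentials. There are three steps:

- Sending one $\chi_l$ to infinity breaks the spectrum into spectra of smaller rank, which we call *faces*.
- We pass between faces along real arcs, and along loci where several $\chi_i$ coincide.
- We show that these moves lead from any face to a distinguished one.

The main difficulty is that faces can be reducible even when the spectrum is irreducible. We do not classify their components, so the moves have to be chosen to avoid them.

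### 1.1. Main theorems

Write $\lambda_{\le i}=\lambda_1+\dots+\lambda_i$. We write $\lambda\trianglerighteq\mu$ if $\lambda_{\le i}$ is at least the sum of the $i$ largest entries of $\mu$ for every $i$, with equality for $i=N$. This is the condition for $V_{\boldsymbol\lambda}[\mu]\neq0$.

**Definition 1.1.** A *cut* of the pair $(\lambda,\mu)$ is an index $0<i<N$ at which equality holds. The pair is *primitive* if it has no cut, that is, if $\mu$ lies in the relative interior of the weight polytope.

**Theorem 1.2.** *If $(\lambda,\mu)$ is primitive and the entries of $\mu$ are not all equal, then $\Sigma(\boldsymbol\lambda,\mu)$ is irreducible. It remains irreducible when $z$ is fixed at a general value.*

The spectrum of an arbitrary pair is a product of primitive ones (Lemma 2.2). Together with the case $N=2$, this shows that $\Sigma(\boldsymbol\lambda,\mu)$ is irreducible for every weight $\mu$ without three equal entries.

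Now let $\lambda$ be a partition with at most $\min(M,N)$ parts, and let $\mu\in\mathbb Z_{>0}^N$ satisfy $\lambda\trianglerighteq\mu$. Let $G_M(\lambda,\mu)$ be the variety of pairs $(\chi,W)$ such that:

- $\chi_1,\dots,\chi_N\in\mathbb C$ are distinct;
- $W\subset\mathbb C[x]$ has a basis of degrees $\lambda_i+M-i$, for $1\le i\le M$;
- the vanishing sequence of $W$ at $\chi_i$ is $(0,1,\dots,M-2,M-1+\mu_i)$.

These are the linear series of dimension $M-1$ with special ramification at $N$ moving points and arbitrary ramification at infinity.

**Theorem 1.3.** *If $(\lambda,\mu)$ is primitive and the $\mu_i$ are not all equal, then $G_M(\lambda,\mu)$ is irreducible.*

The condition on $\mu$ cannot be dropped from either theorem.

**Proposition 1.4.** *For $n=1$, the spectrum is reducible in the following primitive cases:*

1. *$N\ge4$, $\lambda=(2,1,0,\dots,0,-1,-2)$ and $\mu=0$;*
2. *$\lambda=(5,3,1,1,0)$ and $\mu=(2,2,2,2,2)$.*

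### 1.2. Structure of the paper

- Section 2 describes the boundary of the spectrum and the two moves.
- Section 3 states the inductive form of the theorem and its base cases.
- Section 4 proves Proposition 1.4.
- Section 5 shows that every component meets a maximal face.
- Section 6 completes the induction.
- Sections 7–9 prove the base cases.

### 1.3. Motivation and future work

By [MTV2], the spectrum parametrizes spaces of quasi-exponentials with arbitrary prescribed ramification at the points $z_a$. For $n=1$, the Gaudin algebras are also the fibers of Hausel's big algebra [Ha]. Theorem 1.2 can be read in either language.

We do not determine the components at the central weight. The second example in Proposition 1.4 shows that self-duality does not account for all of them. We also leave open the other Lie types.

## 2. Degeneration of Gaudin algebras and the boundary of the spectrum

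### 2.1. Known results

Write $\nu\prec\lambda$ if $\lambda_i\ge\nu_i\ge\lambda_{i+1}$ for all $i$. For $\kappa\prec\nu\prec\lambda$, the Bender–Knuth toggle $\nu'=\tau(\lambda,\nu,\kappa)$ is

$$
\nu'_i=\min(\lambda_i,\kappa_{i-1})+\max(\lambda_{i+1},\kappa_i)-\nu_i ,\tag{2.1}
$$

where $\kappa_0=+\infty$ and $\kappa_{N-1}=-\infty$. We use the following results.

**(G1)** The coefficients of $D$ commute with each other and with the centralizer of $\chi$ in the diagonal $\mathfrak{gl}_N$. The construction is equivariant under permutations of the indices [T, MTV1].

**(G2)** If the $z_a$ are real and distinct, and the $\chi_i$ are real and distinct, then the joint spectrum on $V_{\boldsymbol\lambda}$ is simple [MTV2, FFR].

**(G3)** Let $n=1$. The eigenlines extend continuously over the closure of the chamber $\chi_1<\dots<\chi_N$ in the De Concini–Procesi space. They are labelled by the crystal of semistandard tableaux of shape $\lambda$, compatibly with restriction to standard Levi subalgebras [HKRW, §§10–12].

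In (G3), the highest weight of a tableau for the Levi subalgebra on the indices $i,\dots,j$ is the shape of the rectification of its entries $i,\dots,j$. Promotion is a product of Bender–Knuth involutions [Ga]. Hence the highest weights $\nu,\kappa,\nu'$ for the intervals $[1,N-1]$, $[2,N-1]$, $[2,N]$ satisfy (2.1).

**(G4)** Howe duality identifies $V_\lambda[\mu]$ with $\operatorname{Hom}_{\mathfrak{gl}_M}(V_\lambda,\bigotimes_i\operatorname{Sym}^{\mu_i}\mathbb C^M)$. It carries the algebra for $n=1$ to the untwisted $\mathfrak{gl}_M$ Gaudin algebra with points $\chi_i$ [MTV3]. The joint eigenvalues of the latter correspond bijectively to the spaces $W$ of §1.1, through the monic differential operator with kernel $W$ [MTV4]. So, for $z_1=0$, there is a bijective morphism from $G_M(\lambda,\mu)$ to the part of $\Sigma(\lambda,\mu)$ where the $\chi_i$ are distinct.

### 2.2. A partial compactification

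Replace each $z_a$ by $z_a/\varepsilon$. As generators, take the coefficients of the principal parts of $D$ at its $n$ poles. They are polynomial in the quantities $\varepsilon/(z_a-z_b)$ and have degree at most one in each $\chi_i$. After division by $\chi_l$ near $\chi_l=\infty$, they extend over the smooth irreducible variety

$$
B=\{(\varepsilon,z,\chi):\ \varepsilon\in\mathbb C,\ z_a\text{ distinct},\ \chi\in(\mathbb P^1)^N,\text{ at most one }\chi_i=\infty\}.
$$

From now on, $\Sigma=\Sigma(\boldsymbol\lambda,\mu)$ is their joint spectrum over $B$. This does not change the set of components. A point of $\Sigma$ is *simple* if its generalized eigenspace is a line.

**Lemma 2.1.** *Let $S$ be a component of $\Sigma$. Then $S\to B$ is finite, open and surjective. For an irreducible locally closed $B'\subset B$, the restriction $S|_{B'}$ is a union of components of $\Sigma|_{B'}$. At a simple point, $\Sigma\to B$ is a local isomorphism, so only one component passes through it.*

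*Proof.* Joint eigenvalues of commuting matrices vary continuously, so every component dominates $B$. Since $B$ is normal, openness and the second assertion follow from going-down. Simple eigenvalues vary holomorphically. ∎

Over $\varepsilon=0$, the generators become those of the one-point algebras of the $n$ factors, all with the same $\chi$.

Over $\chi_l=\infty$, they become, up to sign, the generators for the subalgebra $\mathfrak{gl}_{N-1}$ omitting the index $l$. Let $\mu_{\hat l}$ be $\mu$ with its $l$-th entry deleted. Call $\boldsymbol\nu$ *admissible for $l$* if $\nu^a\prec\lambda^a$ for all $a$ and $\nu\trianglerighteq\mu_{\hat l}$. By the branching rule,

$$
\Sigma|_{\chi_l=\infty}=\bigsqcup_{\boldsymbol\nu\text{ admissible}}\Sigma(\boldsymbol\nu,\mu_{\hat l}),
$$

where the other $\chi_i$ are finite. The union is disjoint because the most singular part of $D$ at the $a$-th pole is the Capelli operator, which determines $\nu^a$.

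We call these pieces the *faces* $(l,\boldsymbol\nu)$. By (G2), the general point of each component of a face is simple. By Lemma 2.1, a component of $\Sigma$ that meets a face contains a component of that face.

We say that $\nu\prec\lambda$ is *supported on $[r,t]$* if

$$
\nu_i=\lambda_i\quad(i<r),\qquad \nu_i=\lambda_{i+1}\quad(i\ge t).
$$

By interlacing, this holds for the totals exactly when it holds in every factor.

### 2.3. Blocks

Order $\mu$ decreasingly. The cuts divide $\{1,\dots,N\}$ into intervals, which we call *blocks*. Restricting $\boldsymbol\lambda$ and $\mu$ to a block gives a primitive pair.

**Lemma 2.2.**

1. *The field $F=\mathbb C(\varepsilon,z)$ is algebraically closed in the function field of every component of $\Sigma$.*
2. *The components of $\Sigma$ correspond to choices of one component for each block.*
3. *Every $\boldsymbol\nu$ admissible for $l$ is supported on the block of $l$. If this block has irreducible spectrum, then every component of $\Sigma$ meets every face with index $l$.*

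*Proof.* (1) A component is smooth at the generic point of a component of some face. The local ring there is a discrete valuation ring containing $F$, so it contains every element algebraic over $F$. These elements embed in the residue field, and we conclude by induction on $N$.

(2) Let $r$ be a cut. Then $V_{\boldsymbol\lambda}[\mu]$ lies in the $\mathfrak{gl}_r\oplus\mathfrak{gl}_{N-r}$-submodule $V_{\boldsymbol\lambda'}\otimes V_{\boldsymbol\lambda''}$ obtained by cutting every $\lambda^a$ after its $r$-th entry. Every $E^{(a)}_{ij}$ with $i\le r<j$ kills this submodule. Reading the column determinant from the right, we see that only permutations preserving $\{1,\dots,r\}$ contribute. Hence $D=D'D''$ on this submodule.

This gives a surjective morphism onto $\Sigma$ from the fiber product of the two spectra over $(\varepsilon,z)$, restricted to $B$. It is generically bijective by (G2). The fiber product of two components is open over $B$, so all its components dominate $B$. By (1), it is irreducible.

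(3) Apply this factorization at $\chi_l=\infty$. ∎

### 2.4. Exchanges

**Lemma 2.3.** *Let a component $S$ meet the face $(l,\boldsymbol\nu)$. Suppose that $k\ne l$ lies in a block of $(\nu,\mu_{\hat l})$ with irreducible spectrum. Then, for every $\boldsymbol\kappa$ below $\boldsymbol\nu$ that is admissible for $k$, the component $S$ meets the face $(k,\boldsymbol\nu')$, where $\nu'^a=\tau(\lambda^a,\nu^a,\kappa^a)$.*

*Proof.* Relabel so that $k=1$ and $l=N$. Let $C$ be a component of $\Sigma(\boldsymbol\nu,\mu_{\hat l})$ whose finite part lies in $S$. By Lemma 2.2, $C$ meets its own face $(1,\boldsymbol\kappa)$. By Lemma 2.1, it does so at a point with $\varepsilon=0$ and real $\chi_2<\dots<\chi_{N-1}$.

Move $\chi_1$ from $-\infty$ to a value below $\chi_2$. This gives a point of $S$. Next move $\chi_N$ from $+\infty$ to a value above $\chi_{N-1}$, and then move $\chi_1$ back to $-\infty$. By (G2), the spectra are simple along these paths, so we stay in $S$. By (G3), applied to each factor, the endpoint lies in the face $(1,\boldsymbol\nu')$. ∎

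We call this move an *exchange with $k$*. It can be performed on totals. Suppose that $\kappa\prec\nu$ is an admissible total. The number $\kappa_i^a-\lambda^a_{i+1}$ ranges over an interval containing $0$. So we can split $\kappa$ into a tuple such that, for each $i$, these $n$ numbers are all nonnegative or all nonpositive. Formula (2.1) is then additive, and the total of $\boldsymbol\nu'$ is $\tau(\lambda,\nu,\kappa)$.

### 2.5. Windows

If $\lambda_p\ge\beta\ge\lambda_{p+1}$, we call $p$ a *break* of $\beta$ in $\lambda$ and put

$$
g_\beta(\lambda)=(\lambda_1,\dots,\lambda_{p-1},\ \lambda_p+\lambda_{p+1}-\beta,\ \lambda_{p+2},\dots,\lambda_N).
$$

Its partial sums are $\min(\lambda_{\le i},\lambda_{\le i+1}-\beta)$, so $g_{\mu_l}(\lambda)$ is admissible for $l$. A face $(l,\boldsymbol\nu)$ is *maximal* if $\nu=g_{\mu_l}(\lambda)$. Equivalently, $\nu$ is supported on some interval $[p,p+1]$.

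A *window* for $(l,\nu)$ consists of an interval $[r,t]$ supporting $\nu$ and a set of indices $J\ni l$, such that $|J|=t-r\le N-2$ and

$$
(\nu_r,\dots,\nu_{t-1})\trianglerighteq(c,\mu_{J\setminus l}),\qquad\text{where } c=\lambda_r+\dots+\lambda_t-\sum_{j\in J}\mu_j .
$$

Its *window pair* is $\big((\lambda_r,\dots,\lambda_t),(c,\mu_J)\big)$, with the corresponding entries taken in each factor. This pair has rank less than $N$.

**Lemma 2.4.** *Let a component $S$ contain the whole face $(l,\boldsymbol\nu)$, and fix a window for it. If $j\in J$ lies in a block of the window pair with irreducible spectrum, then $S$ meets every maximal face with index $j$.*

*Proof.* Let $K$ be the complement of $J$, and put

$$
\eta=(\lambda_1,\dots,\lambda_{r-1},c,\lambda_{t+1},\dots,\lambda_N).
$$

This is a dominant weight of $\mathfrak{gl}_K$, and $\lambda\trianglerighteq\mu$ implies $\eta\trianglerighteq\mu_K$. Let $B'$ be the locus where $\varepsilon\ne0$, $\chi_i=0$ for $i\in K$, and $\chi_i\neq0$ for $i\in J$. Over $B'$, the generators commute with the diagonal $\mathfrak{gl}_K$.

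Expand $D$ at $u=\infty$, giving $u$ degree $1$ and $\partial_u$ degree $-1$. The leading term is $\prod_{i\in J}(-\chi_i)$ times the Capelli operator of the diagonal $\mathfrak{gl}_K$. So different $\mathfrak{gl}_K$-isotypic parts of $V_{\boldsymbol\lambda}[\mu]$ have disjoint spectra over $B'$, including where some $\chi_i=\infty$.

Let $\Sigma^\eta$ be the spectrum of the part of type $\eta$. It equals the spectrum on the corresponding highest vectors, and these form the whole weight space $V_{\boldsymbol\lambda}[\eta,\mu_J]$. By the window condition, $(\eta,\mu_{J\setminus l})$ is a weight of $V_{\boldsymbol\nu}$. Hence $\Sigma^\eta$ meets the given face, and $S$ contains a component of $\Sigma^\eta$.

By the factorization in Lemma 2.2, $D$ acts on $V_{\boldsymbol\lambda}[\eta,\mu_J]$ as the operator of the window pair multiplied on both sides by scalar differential operators. Thus $\Sigma^\eta$ is the image of the spectrum of the window pair, with the twist of the entry $c$ set to zero and the other twists nonzero. This restriction does not affect components, since conjugation by exponentials translates all the twists simultaneously.

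Lemma 2.2(3) now shows that $S$ meets all faces with index $j$ that come from the window pair. These include the maximal ones, because $\lambda_r\ge\mu_j\ge\lambda_t$. ∎

## 3. Spectra of small rank

The induction needs a slightly stronger statement than Theorem 1.2. Call a primitive pair *tame* if one of the following holds:

- $N\le2$;
- $\mu$ is not constant;
- $\mu=(c,\dots,c)$, and $\lambda_{N-1}>c$ or $\lambda_2<c$.

Otherwise we call it *wild*.

**Theorem 3.1.** *The spectrum of a tame pair is irreducible.*

For a tame pair, call an index $l$ *good* if $\mu$ is constant or $\mu_{\hat l}$ is not constant. A primitive face with good index is tame. If $\mu$ is constant and $N\ge3$, then interlacing shows that every face is primitive and tame.

The base cases are the following. They are proved in Sections 7–9.

**Proposition 3.2.** *Theorem 3.1 holds for $N=2$.*

**Proposition 3.3.** *Theorem 3.1 holds for $N=3$.*

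**Proposition 3.4.** *For a tame pair with $N=4$, every component meets a maximal face with good index.*

The combinatorial notions above are unchanged if we add one constant to all entries. They are also unchanged under the *mirror symmetry*, which negates and reverses all weights. We use both freely.

## 4. Reducible spectra at the central weight

*Proof of Proposition 1.4.* (1) The shift of argument algebra $\mathcal A_\chi$ is attached functorially to $(\mathfrak{gl}_N,\chi)$ and is unchanged by scaling $\chi$ [R1, CM]. It is therefore preserved by the automorphism $E_{ij}\mapsto-E_{ji}$. Since $V_\lambda$ is self-dual, this automorphism induces an involution of the eigenlines in $V_\lambda[0]$. Over the locus of simple spectrum it is a deck transformation, so its fixed points form a union of components.

Send $\chi_N,\chi_{N-1},\dots$ successively to infinity through real values. The eigenlines become the Gelfand–Tsetlin lines, on which the involution negates and reverses each row. Start a pattern by deleting zeros until the row is $(2,1,-1,-2)$. The continuation $(2,0,-2),(2,-2),(0)$ is fixed, while $(2,-1,-1),(1,-1),(0)$ is not.

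(2) The Schur functor of shape $(5,3,1,1)$ occurs in $\Lambda^5\operatorname{Sym}^2$, and $\Lambda^2\operatorname{Sym}^2$ is the Schur functor of shape $(3,1)$ [Mac, I.8, Ex. 6]. By Howe duality, there is a nonzero $v\in V_\lambda[\mu]$ with $E_{ij}E_{ji}v=2v$ for all $i\ne j$.

The Hamiltonian $\sum_{j>1}E_{1j}E_{j1}/(\chi_1-\chi_j)$ of $\mathcal A_\chi$ thus has an eigenvalue that is rational in $\chi$. If $\Sigma$ were irreducible, this generically diagonalizable operator would be scalar, and $E_{12}E_{21}=2$ would hold on $V_\lambda[\mu]$. This is false, since the $\mathfrak{gl}_2$-type $(4,0)$ occurs. ∎

## 5. Existence of maximal faces

In Sections 5, 6 and 9, $(\lambda,\mu)$ is tame of rank $N\ge4$, Theorem 3.1 is assumed in smaller rank, and $S$ is a component of $\Sigma$.

We work with totals. We say that $S$ *meets* or *contains* $(l,\nu)$ if it meets or contains some face with index $l$ and total $\nu$. If all blocks of $(\nu,\mu_{\hat l})$ are tame, the two notions agree. The exchange with $k$ is *greedy* if $\kappa=g_{\mu_k}(\nu)$.

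**Lemma 5.1.**

1. *If $\kappa\prec\nu$ is supported on $[r,s]$, then $\tau(\lambda,\nu,\kappa)$ is supported on $[r,s+1]$.*
2. *If $\nu$ is supported on $[r,t]$, then all cuts of $(\nu,\mu_{\hat l})$ lie in $[r,t-2]$. In particular, maximal faces are primitive.*
3. *A greedy exchange with break $p$ gives a face supported on $[p,p+2]$. This face is maximal if one of $\nu_p,\nu_{p+1}$ equals $\lambda_{p+1}$ or $\mu_k$.*

*Proof.* (1) Substitute into (2.1).

(2) We have $\nu_{\le i}=\lambda_{\le i}$ for $i<r$, and $\nu_{\le i}=\lambda_{\le i+1}-\mu_l$ for $i\ge t-1$. A cut at such an $i$ would give a cut of $(\lambda,\mu)$.

(3) The first claim follows from (1). If $\nu_{p+1}=\lambda_{p+1}$, then (2.1) gives $\nu'_{p+1}=\lambda_{p+2}$. If $\nu_p=\lambda_{p+1}$, it gives $\nu'_p=\lambda_p$. If $\nu_i=\mu_k$, then $\kappa$ is supported on $[i,i]$. ∎

**Lemma 5.2.** *Suppthat $\mu_k=\mu_l=0$ with $k\neq l$, and that $(l,\nu)$ is supported on $[p,p+2]$ and is not maximal. Then $\lambda_p>0>\lambda_{p+2}$, and $k$ lies in a tame block of $(\nu,\mu_{\hat l})$.*

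*Proof.* We have $\lambda_p>\nu_p\ge\lambda_{p+1}\ge\nu_{p+1}>\lambda_{p+2}$ and $\nu_p+\nu_{p+1}=\lambda_p+\lambda_{p+1}+\lambda_{p+2}$. This gives the two inequalities.

The index $l$ is good, so we may assume that there is a cut, necessarily at $p$. In the first block, every entry of $\nu$ except possibly the last is positive. In the second, every entry except possibly the first is negative. Either block is tame if its weight is identically zero. ∎

**Proposition 5.3.** *If $N\ge5$, then $S$ meets a maximal face with good index.*

We first find a face that is contained in $S$, has good index and has a window. We then treat the windows to which Lemma 2.4 does not apply. Whenever a maximal face with good index appears along the way, we stop.

### 5.1. No three entries of $\mu$ are equal

All indices are good, and all blocks of all faces are tame. After a greedy exchange, $S$ contains some $(l,\nu)$ supported on $[p,p+2]$.

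Suppose that $p=1$, and take any $k\ne l$.

- If $\mu_k$ has break $1$ in $\nu$, then $[1,3]$ with $J=\{k,l\}$ is a window.
- If it has a break $q\ge3$, then $\nu_q=\lambda_{q+1}$, and the greedy exchange gives a maximal face.
- Otherwise, the greedy exchange reduces us to $p=2$.

The case $p=N-2$ is the mirror image. So assume that $2\le p\le N-3$.

Let $m_1\ge\dots\ge m_{N-1}$ be the entries of $\mu_{\hat l}$. At least one of $m_p\ge\nu_{p+1}$ and $m_{p+1}\le\nu_p$ holds, and by mirror symmetry we assume the first. Put $d_i=\nu_{\le i}-m_{\le i}\ge0$, with $d_0=0$. Let $r-1$ be the largest $i<p$ with $d_i\le d_p$. Then

$$
d_j\ge d_p\ge d_{r-1}\qquad(r\le j\le p).
$$

For such $j$, these inequalities and $m_j\ge\nu_{p+1}$ give

$$
m_r+\dots+m_j\le\nu_r+\dots+\nu_j,\qquad m_j+\dots+m_p\ge\nu_{j+1}+\dots+\nu_{p+1}.
$$

Together they say that $(\nu_r,\dots,\nu_{p+1})\trianglerighteq(c,m_r,\dots,m_p)$, where $c$ makes the sums equal. So $[r,p+2]$, with $J$ consisting of $l$ and the indices of $m_r,\dots,m_p$, is a window. Note that $|J|\le p+1\le N-2$.

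### 5.2. Some entry of $\mu$ occurs at least three times

Normalize this entry to be $0$. In this subsection we use only indices of weight $0$, and these are good.

Take a face $(l,\nu)$ met by $S$, and another such index $k$. We claim that the block of $k$ may be assumed tame. Suppose that it is a wild block $[r,s]$. Then $\mu$ is not constant, so $[r,s]\neq[1,N-1]$.

A wild block occupies all the positions of its weight in the ordered list $m_1\ge\dots\ge m_{N-1}$. Indeed, a cut $i$ satisfies $\nu_i\le m_i$ and $m_{i+1}\le\nu_{i+1}$. If $m_i=m_{i+1}$, these are equalities, and both adjacent blocks have size one.

The component $S$ contains a component of the face, which meets at least one of its own faces $(k,\boldsymbol\kappa)$. The proof of Lemma 2.3 applies to this $\boldsymbol\kappa$, which is supported on $[r,s]$. By Lemma 5.1, applied factorwise, the resulting face $(k,\nu')$ has no cut at $r-1$ or $s$. The zeros of $\mu_{\hat k}$ again occupy the positions $[r,s]$, so the block of $l$ in this face is tame. This proves the claim.

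A greedy exchange now gives a face $(l,\nu)$ supported on $[p,p+2]$. If it is not maximal, Lemma 5.2 allows further exchanges. There are three cases.

**(a) $\nu_p=0$ or $\nu_{p+1}=0$.** The greedy exchange gives a maximal face.

**(b) $\nu_p>0>\nu_{p+1}$.** There is no cut at $p$, since neither block could contain a zero weight. So $S$ contains the face, and $[p,p+2]$ with two indices of weight $0$ is a window.

**(c) $\nu_{p+1}>0$, or the mirror case $\nu_p<0$.** In the first case $p+3\le N$, and the break of $0$ is $p+1$.

If $\nu_{p+1}+\lambda_{p+3}\ge0$, the greedy exchange gives a face supported on $[p+1,p+3]$ with

$$
\nu'_{p+1}=\lambda_{p+1}+\lambda_{p+3}\ge0>\nu'_{p+2}.
$$

This face is maximal or falls under (a) or (b).

If $\nu_{p+1}+\lambda_{p+3}<0$, there is no cut at $p$. Indeed, the first block could contain no zero weight, and the second could not contain two. So $S$ contains the face. Applying $g_0$ twice to $(\nu_p,\nu_{p+1},\lambda_{p+3})$ shows that $[p,p+3]$, with three indices of weight $0$, is a window.

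For $N=5$, we may assume that $p=2$ in case (c). Otherwise one greedy exchange gives a face supported on $[2,4]$, and we apply the three cases to that face.

### 5.3. Wild windows

We have found a window for a face $(l,\nu)$ contained in $S$. If $l$ lies in a tame block of the window pair, Lemma 2.4 finishes the proof.

Otherwise, normalize $\mu_l=0$ and let $[r,t]$ be this block. Its size $m$ is $3$ or $4$, and the following hold:

- $\nu$ is supported on $[r,t]$;
- $\lambda_r+\dots+\lambda_t=0$, and the proper partial sums of $(\lambda_r,\dots,\lambda_t)$ are positive;
- $\mu$ has at least $m-1$ zero entries.

Moreover, $\mu$ is not constant, since otherwise the block would inherit tameness from $\lambda$.

**The case $N=5$, $m=4$.** We are in §5.2(c) with $p=2$. Up to mirror symmetry,

$$
\nu=(\lambda_1,x,y,\lambda_5),\qquad x\ge y>0,\qquad x+y=-\lambda_5 .
$$

The nonzero entries of $\mu$ are $0<\beta\le\beta'$ with $\beta+\beta'=\lambda_1$.

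- If $\beta\le x$, then $(x,y,\lambda_5)\trianglerighteq(-\beta,\beta,0)$. So $[2,5]$ with $\mu_J=(\beta,0,0)$ is a window.
- If $\beta>x$, then $(\lambda_1,x,y)\trianglerighteq(x+y,\beta,\beta')$. So $[1,4]$ with $\mu_J=(\beta,\beta',0)$ is a window.

Each window pair has at most two zero weights. So the block of $l$ is tame, and Lemma 2.4 applies.

In the remaining cases $m\le N-2$. By mirror symmetry, choose $k$ with $\beta=\mu_k>0$. Then $r\ge2$, since otherwise $0=\lambda_{\le m}\ge\beta$.

**The case $\beta<\lambda_{r-1}$.** The interval $[r-1,t]$, with $J$ consisting of $k$ and $m-1$ indices of weight $0$, is a window. Its weight is $(\lambda_{r-1}-\beta,\beta,0,\dots,0)$. The window pair is primitive with nonconstant weight, so Lemma 2.4 applies.

**The case $\beta\ge\lambda_{r-1}$.** Since $\beta<\lambda_1$, we have $r\ge3$, and $\beta$ has a break $q\le r-2$ in $\nu$. As $\nu_{q+1}=\lambda_{q+1}$, the greedy exchange with $k$ gives a maximal face. This suffices if $k$ is good.

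If $k$ is not good, then $\mu=(\beta,0,\dots,0)$ up to order. We have $t<N$, since otherwise $\beta=\lambda_{\le r-1}\ge\lambda_1$. Hence

$$
\nu_1=\lambda_1,\qquad \nu_2=\lambda_2>0,\qquad \nu_{N-1}=\lambda_N<0.
$$

We use the concavity of the partial sums of a dominant weight.

- Suppose that $\lambda_1+\lambda_N\ge\beta$. Take $[1,N-1]$ with $\mu_J=(\beta,0,\dots,0)$, so that $c=-\lambda_N$. All partial sums of $(\nu_1,\dots,\nu_{N-2})$ are at least $\beta+c$, so this is a window. Its pair is primitive, because $\lambda_1>\max(\beta,c)$ and $\lambda_{\le i}>\beta+c$ for $2\le i\le N-2$.
- Suppose that $\lambda_1+\lambda_N<\beta$. Take $[2,N]$ with $\mu_J=0$, so that $\lambda_N<c=\beta-\lambda_1<0$. The proper partial sums of both $(\nu_2,\dots,\nu_{N-1})$ and $(\lambda_2,\dots,\lambda_N)$ are positive, since the first is $\lambda_2$ and the last is $c-\lambda_N$. So this is a window with primitive pair.

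In both cases the weight of the window pair is not constant, and Lemma 2.4 applies. This proves Proposition 5.3. ∎

## 6. Irreducibility of the spectrum

*Proof of Theorem 3.1.* The case $N=1$ is trivial, so by Propositions 3.2 and 3.3 we may assume that $N\ge4$.

Say that $S$ *owns* a good index $l$ if it meets a maximal face with index $l$. Such faces are tame, hence irreducible. Lemma 2.4 with $J=\{l\}$ shows that $S$ then contains all of them. They have simple points, so no index is owned by two components. By Propositions 3.4 and 5.3, every component owns some good index. It therefore suffices to show that if $S$ owns $l$, it owns every other good index $k$.

Let $\nu=g_{\mu_l}(\lambda)$ be supported on $[p,p+1]$, and let $q$ be a break of $\mu_k$ in $\nu$. If $q\notin\{p-1,p\}$, then $S$ owns $k$ by Lemma 5.1(3). Otherwise $[q,q+2]$ with $J=\{k,l\}$ is a window. Then $S$ owns $k$ unless the window pair is wild, which forces $\mu_k=\mu_l$.

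This completes the proof if the good indices carry at least two different weights, since two indices of equal weight can be joined through a third.

Otherwise, there are at least $N-1\ge3$ good indices, all of the same weight, say $0$. The wild window is $(A,0,-A)$ with $A>0$, and $\nu=(\dots,A,-A,\dots)$. A greedy exchange with a third good index gives $(\dots,0,0,\dots)$. Lemma 5.2 allows a further greedy exchange with $k$, and the result is maximal by Lemma 5.1(3). ∎

*Proof of Theorem 1.2.* The first assertion is a case of Theorem 3.1. By Lemma 2.2(1), the generic fiber over the space of $z$ is geometrically irreducible, which gives the second. ∎

*Proof of Theorem 1.3.* The Schubert cell given by $\lambda$ has dimension $\sum\mu_i$, and the ramification conditions have total codimension $\sum\mu_i$. So every component of $G_M(\lambda,\mu)$ has dimension at least $N$. By (G4) and Theorem 1.2, this variety maps bijectively onto an irreducible variety of dimension $N$. It therefore has only one component. ∎

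## 7. Spectra of rank two

*Proof of Proposition 3.2.* For $n=1$, the weight spaces are lines.

Let $n=2$. After twisting by determinants, write $\lambda^1=(a,0)$, $\lambda^2=(b,0)$ and $\mu_2=m$. On the weight space, the Gaudin algebra contains

$$
H(x)=\sum_{i,j}E_{ij}^{(1)}E_{ji}^{(2)}+xE_{22}^{(1)},\qquad x=(z_1-z_2)(\chi_2-\chi_1).
$$

It suffices to prove that the plane curve $\det(y-H(x))=0$ is irreducible. We show that its projective closure is smooth, using a discrete form of the hypervirial relations.

Take an orthonormal basis indexed by the eigenvalue $i$ of $E_{22}^{(1)}$, and put $\sigma=a-b+2m$. The eigenvalue equation is

$$
\alpha_iv_{i+1}+\alpha_{i-1}v_{i-1}=T(i)v_i,
$$

where

$$
\alpha_i^2=R(i)=(i+1)(a-i)(m-i)(b-m+i+1),\qquad T(i)=2i^2-(\sigma+x)i+y-a(b-m).
$$

The off-diagonal entries are nonzero, so all eigenspaces are lines. The curve is smooth over $x=0$ because $H(0)$ is real symmetric. It is smooth at infinity because $E_{22}^{(1)}$ has distinct eigenvalues.

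Suppose that $(x,y)$ is a singular point with $x\ne0$, and let $v$ be its eigenvector. The adjugate of $y-H(x)$ is a nonzero multiple of $vv^T$. So the functional $L(f)=\sum_if(i)v_i^2$ kills the polynomials $1$ and $i$.

Extend $v$ by zero, and put $e_i=\alpha_iv_iv_{i+1}$. Since $R$ vanishes at the two boundary links, for all $i$ we have

$$
e_i+e_{i-1}=T(i)v_i^2,\qquad R(i)v_{i+1}^2-R(i-1)v_{i-1}^2=T(i)(e_i-e_{i-1}).
$$

For $f(i)=i^d$, let $g$ be the polynomial with $g(i)+g(i+1)=(Tf)(i)-(Tf)(i+1)$. Multiply the second identity by $f(i)$, sum over $i$, and use the first identity. We find that $L$ kills

$$
R(i-1)f(i-1)-R(i)f(i+1)-T(i)g(i).\tag{7.1}
$$

Now $R(i-\tfrac12)=i^4-\sigma i^3+O(i^2)$, and $g=-\tfrac12(Tf)'$ up to terms of degree at most $d-1$. Hence (7.1) equals

$$
-(2d+3)\,x\,i^{d+2}+O(i^{d+1}).
$$

As $x\ne0$, the functional $L$ kills all polynomials. Thus $v=0$, a contradiction.

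Finally, let $n\ge3$. The faces with index $2$ correspond to the tensor products of weight vectors, and they consist of simple points. Fix two factors $a,b$. Repeat the construction of §2.2, dividing only the points other than $z_a,z_b$ by $\varepsilon$, with those points taken nonzero. Over $\varepsilon=0$, the spectrum is a union of two-point spectra, one for each choice of weights in the other factors. These are irreducible.

By Lemma 2.1, the set of faces in a component is therefore stable under redistributing the weight between any two factors. Such redistributions connect all the faces. ∎

## 8. Spectra of rank three

**Lemma 8.1.** *For $N=3$ and $n=1$, every spectrum is irreducible.*

*Proof.* Normalize $\lambda_3=0$, and assume that the weight space is not a line. Then $\lambda_1>\lambda_2$ and all $\mu_i>0$. The variety $G_2(\lambda,\mu)$ parametrizes pencils of degree $\lambda_1+1$ with ramification indices $\mu_i+1$ at $\chi_i$ and $\lambda_1-\lambda_2+1$ at infinity, and no other ramification.

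By [LO, Proposition 1.1 and Theorem 1.2], such pencils form an irreducible family when all four points move. Fixing one point preserves irreducibility, since its stabilizer in $\mathrm{PGL}_2$ is connected. Now apply (G4). ∎

*Proof of Proposition 3.3.* Tameness gives an index $j$ with $s=\mu_j-\lambda_2\neq0$. By mirror symmetry, assume that $s>0$. Let $k,l$ be the other two indices. All faces are irreducible by Proposition 3.2.

We show that every component $S$ contains a maximal face with index $l$. Lemma 2.4 with $J=\{l\}$ then shows that $S$ contains all of them, so $S$ is unique.

For a face $(l,\boldsymbol\nu)$, put

$$
h_a=\lambda_1^a-\lambda_2^a,\qquad v_a=\lambda_1^a-\nu_1^a,\qquad w_a=\nu_2^a-\lambda_3^a .
$$

The face is maximal exactly when all $v_a$ vanish or all $w_a$ vanish. A tuple below it has the form $\kappa^a=\lambda_2^a+x_a$ with $\sum x_a=s$. Since $\nu_1\ge\mu_j$, we can choose $0\le x_a\le h_a-v_a$.

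Exchange with $k$ using such an $x$, and then with $l$ using $\tilde x$. By (2.1), any $\tilde x$ with sum $s$ and $-w_a\le\tilde x_a\le v_a+x_a$ is allowed. The effect is

$$
(v_a,w_a)\longmapsto\big(v_a+x_a-\max(\tilde x_a,0),\ w_a+\min(\tilde x_a,0)\big).
$$

Choose a face of $S$ with index $l$ minimizing $\sum w_a$, and suppose that it is not maximal. Fix $b$ with $w_b>0$, put $h=\sum_{a\ne b}h_a$, and choose $x$ as above with $x_b$ minimal.

**The case $s<h$.** If $\sum_{a\ne b}(v_a+x_a)>s$, we can take $\tilde x_b=-1$. This lowers $w_b$, a contradiction.

Otherwise $x_b=0$, since $x_b>0$ would make this sum equal to $h$. It follows that $v_a=0$ for all $a\ne b$, so $v_b>0$. Form $\tilde x$ from $x$ by moving one unit from some $x_a>0$ to $x_b$. The new face has the same $w$ and has $v_a=1$, so the previous paragraph applies to it.

**The case $s\ge h$.** Here $x_a=h_a-v_a$ for $a\ne b$. Take $\tilde x_a=h_a$ for $a\ne b$ and $\tilde x_b=s-h$. The new face has the same $w$, has $v_a=0$ for $a\ne b$, and has $v_b>0$.

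Let $\omega^a$ be the weight of the pattern formed by $\lambda^a$, the new $\nu^a$ and $\lambda_2^a+\tilde x_a$. For $a\ne b$ we have $\omega_j^a=\lambda_1^a$, so $V_{\lambda^a}[\omega^a]$ is a line. By Lemma 8.1, the spectrum on $\bigotimes_aV_{\lambda^a}[\omega^a]$ over $\varepsilon=0$ is irreducible.

This spectrum meets the new face in simple points, so it lies in $S$. It also meets the face in which $v_b$ and $w_b$ are both lowered by one. This is again a contradiction. ∎

## 9. Spectra of rank four

*Proof of Proposition 3.4.* Order $\mu$ decreasingly, and put

$$
s=\mu_1+\mu_2-\lambda_2-\lambda_3,\qquad s^*=\lambda_2+\lambda_3-\mu_3-\mu_4 .
$$

If both are nonpositive, then $\mu$ is constant with value $(\lambda_2+\lambda_3)/2$, and the pair is wild. By mirror symmetry, assume that $s>0$.

The indices $2$ and $3$ are good. Every face with good index is irreducible, by Lemma 2.2 and Propositions 3.2 and 3.3. Starting from a face with index $2$, a greedy exchange gives a face $\nu=(x,y,z)$ of $S$ with index $3$. It has $z=\lambda_4$ or $x=\lambda_1$.

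**(i) $z=\lambda_4$.** Here we allow any good index $l\in\{3,4\}$, and let $k$ be the other one. We may assume that $x<\lambda_1$ and $y>\lambda_3$.

If $y\le\mu_1$, then $[1,3]$ with $J=\{1,l\}$ is a window. It has $c=\mu_2+\mu_k-\lambda_4>\mu_l$, so its blocks are tame and Lemma 2.4 applies.

If $y>\mu_1$, exchange with $k$ using

$$
\kappa_1=\min(\lambda_2+s-1,\,x),\qquad\kappa_2=\mu_1+\mu_2-\kappa_1 .
$$

This is admissible, since $\mu_1<\lambda_2\le\kappa_1\le x$ and $\lambda_3<\kappa_2\le y$. It gives

$$
\nu'=(\lambda_1+\kappa_1-x,\ \lambda_2+\kappa_2-y,\ \lambda_3).
$$

As $\nu'_2\le\mu_1+\mu_2-y<\mu_2$, this face has no wild block. Exchanging back with $(\kappa_1+1,\kappa_2-1)$ gives $(x+1,y-1,\lambda_4)$. We conclude by induction on $\lambda_1-x$.

**(ii) $x=\lambda_1$ and $y<\mu_4$.** Exchange greedily with the index $4$ if $\mu_2>\mu_3$, in which case $4$ is good. If $\mu_2=\mu_3$, exchange greedily with $2$ and swap the names of $2$ and $3$. In both cases the break is $1$, so we arrive at (i).

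**(iii) $x=\lambda_1$ and $y\ge\mu_4$.** The interval $[2,4]$ with $J=\{3,4\}$ is a window. Lemma 2.4 applies unless, after a shift, $\mu_3=\mu_4=0$ and $\lambda=(\lambda_1,A,0,-A)$ with $A>0$.

In that event $s^*=A>0$, so we may run the mirror argument instead. Both arguments fail only for

$$
\lambda=(2A,A,0,-A),\qquad\mu=(A,A,0,0).
$$

For this pair all faces are irreducible, and $S$ contains a face $(2A,y,-y)$ with an index of weight $0$. A greedy exchange with the other such index replaces $y$ by $A-y$.

If $y\ge1$, we can instead make three exchanges:

$$
(2A,y,-y)\to(2A-1,\,A+1-y,\,y-A)\to(2A-y+1,\,y-1,\,-A)\to(2A,\,A-y+1,\,y-1-A).
$$

The first uses weight $0$ and $\kappa=(2A-1,1)$. The second and third are greedy, with weights $A$ and $0$. Their composition replaces $y$ by $A-y+1$.

Combining the two operations, we can increase $y$ by one whenever $y<A$. At $y=A$ the face is maximal. ∎
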